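# Gaps in circle packings: a short proof by zooming in

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudnick and Zhang proved that the tangencies to a fixed circle in a packing generated by reflections have a continuous, piecewise smooth, conformally invariant limiting gap distribution. We give a short self-contained proof, including the explicit formula and the counting constant. It uses no automorphic forms, no equidistribution theorem for horocycles and no Poincaré section. Lines and circles are treated by the same argument.

## 1. Introduction

### Setting

A *disc* is a closed round disc in the Riemann sphere. Let $\mathcal K$ be a family of at least four discs with disjoint interiors whose tangency graph is a finite triangulation of the sphere. The complementary components, or *interstices*, are curvilinear triangles. The *dual circle* of an interstice passes through its three vertices. Let $\mathfrak S$ be the group generated by the reflections in the dual circles, and let $\mathcal P=\mathfrak S\mathcal K$.

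Fix $B_0\in\mathcal P$, with boundary $C_0$. Replacing $\mathcal K$ by an $\mathfrak S$-translate, we may assume $B_0\in\mathcal K$. Let $\mathcal P_0$ be the set of discs of $\mathcal P$ tangent to $B_0$. The *foot* of such a disc is its point of tangency with $C_0$.

Let $I\subseteq C_0$ be an arc of length $0<|I|<\infty$. Consider the feet in $I$ of discs of curvature at most $T$, and let $N_T$ be their number. Put
$$F_{T,I}(s)=\frac1{N_T}\,\#\Big\{\text{gaps between consecutive such feet of length at most } s\,\frac{|I|}{N_T}\Big\}.$$

To describe the limit, send the complement of $B_0$ to the upper half-plane $\mathbb H$ by a Möbius map that takes no foot to $\infty$. If two discs then have feet $\alpha,\beta$ and diameters $p^{-2},q^{-2}$, their *$\lambda$-length* is $|\alpha-\beta|\,pq$. It does not depend on the map (§3).

Let $B_1,\dots,B_h$ be the neighbours of $B_0$ in $\mathcal K$, in cyclic order and indexed modulo $h$. Let $\lambda_{ij}$ be the $\lambda$-length of $B_i,B_j$, and set
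$$D=\sum_{i=1}^h\lambda_{i-1,i+1},\qquad \rho=\frac{D}{\pi^2(h-2)}.$$
Throughout, $\sum_{i,j}$ runs over $1\le i\le h$ and $i+2\le j\le i+h-1$. For these pairs define the convex polygons
$$\Omega_{ij}=\{(p,q)\in(0,1]^2:\ \lambda_{lj}\,p+\lambda_{il}\,q>\lambda_{ij}\ \text{ for all } i<l<j\}.$$

**Theorem.** *For every arc $I$ as above, as $T\to\infty$, we have $N_T\sim\frac12\rho|I|T$ and*
$$F_{T,I}(s)\ \longrightarrow\ F(s)=\frac2D\sum_{i,j}\frac{1}{\lambda_{ij}}\operatorname{area}\{(p,q)\in\Omega_{ij}:\ s\,pq\ge\rho\lambda_{ij}\}.\tag{1}$$
*The function $F$ is a continuous distribution function and is real-analytic off a finite set. It vanishes exactly for $s\le\rho$. It is independent of $I$ and unchanged when a Möbius map is applied to $(\mathcal P,C_0)$.*

### Previous work

The case of Ford circles is Hall's theorem on Farey fractions [Ha]. The general theorem is due to Rudnick and Zhang [RZ, Theorems 1.1, 3.1 and 5.3], and (1) is their formula in invariant coordinates. They determine neighbouring circles by an analysis of words and cases. They count these, when $C_0$ is a line, by two cases of a theorem of Good [G] from the spectral theory of automorphic forms. A further argument transfers the result to circles. I know of no other complete proof.

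Closely related results have been proved by homogeneous dynamics. Marklof [M] and Athreya–Cheung [AC] treat Farey fractions, and Taha [T] treats Hecke triangle groups. Lutsko [L] proves that gap distributions exist for cusp orbits of more general Fuchsian groups. Uyanik–Work [UW] and Kumanduri–Sanchez–Wang [KSW] prove piecewise analyticity for Veech surfaces. Fu–Sanchez [FS] treat translation surfaces through Palm distributions.

These proofs take as input an equidistribution theorem for horocycles or large circles. They pass from it to gaps through a Poincaré section or through convergence of point counts. In [KSW], a separate finiteness theorem is needed to get finitely many analytic pieces.

### What is new

The contribution is the proof, which makes three simplifications.

1. **One comparison replaces both the equidistribution theorem and the conformal transfer.** A map that slightly expands distances keeps large discs large, and one that slightly contracts keeps small discs small. This takes us directly from mixing to gaps on any circle or line, with no uniform estimates (Lemma 5). Mixing has a short proof, which is included.
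2. **One crossing argument finds all pairs of neighbours** (Lemma 2).
3. **One family of polygons describes the limit.** There are no separate cases for tangent pairs, disjoint pairs or lines. Regularity, conformal invariance and the exact threshold $\rho$ are read off from (1).

We assume only textbook facts: elementary hyperbolic geometry, Haar measure on $\operatorname{Isom}(\mathbb H)$, weak-\* compactness, and continuity of translation in $L^1$.

Several ideas are borrowed. Lemmas 1 and 2 reprove geometric facts from [RZ, §§2, 4], and $\lambda$-lengths are Penner's [P]. Lemma 4 is Hedlund's mixing theorem [He], proved by the well-known argument of Mautner and Howe–Moore [HM]. Lemma 5 is a form of Margulis's thickening trick (see [EsM]), with the geodesic flow viewed as zooming, as in the scenery flow of Bedford and Fisher [BF]. Studying the gap that contains a random point follows Elkies–McMullen [ElM].

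## 2. The tiling

Give the complement $\mathbb D$ of $B_0$ its hyperbolic metric. Let $Q\subset\mathbb D$ be the ideal polygon whose vertices are the feet of $B_1,\dots,B_h$. Its sides lie on the dual circles of the $h$ interstices adjacent to $B_0$. Let $W$ be the group generated by the reflections in these sides. The polygons $wQ$, for $w\in W$, are the *tiles*.

**Lemma 1.**

*(a) The discs of $\mathcal P$ have disjoint interiors, and $\mathcal P_0=W\{B_1,\dots,B_h\}$.*

*(b) The tiles cover $\mathbb D$, and distinct $w$ give tiles with disjoint interiors.*

*Proof.* For an interstice $\Delta$, let $O_\Delta$ be the open disc that contains $\Delta$ and is bounded by its dual circle. Normalize the three discs around $\Delta$ to be
$$\operatorname{Im}z\le0,\qquad \operatorname{Im}z\ge1,\qquad |z-\mathbf i/2|\le1/2,$$
with $O_\Delta=\{\operatorname{Re}z<0\}$. The reflection preserves these three discs, and every other disc of $\mathcal K$ misses $\overline{O_\Delta}$.

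The set $O_\Delta$ consists of $\Delta$ and three caps. Each cap is the hyperbolic half-plane, in one of the three discs, that rests on a side of $\Delta$. Sides of different interstices do not overlap, so the sets $O_\Delta$ are pairwise disjoint.

Consequently, let $S_1\cdots S_n$ be a nonempty word in the reflections with no two adjacent letters equal, and let $O_1,\dots,O_n$ be the corresponding open discs. By induction on $n$,
$$X\cap\overline{O_n}=\emptyset\quad\Longrightarrow\quad S_1\cdots S_nX\subset O_1.\tag{2}$$

(a) Suppose a disc of $\mathcal P$ meets $B\in\mathcal K$. Write it as $S_1\cdots S_nB'$ with $B'\in\mathcal K$ and $n$ minimal. If $n\ge1$, then $S_nB'\ne B'$, so (2) applies to $X=B'$. Thus $B$ meets $O_1$, and so $S_1B=B$.

Apply $S_1$ and repeat. We find that every letter preserves $B$, and that $B'$ meets $B$. So any two discs of $\mathcal P$ that meet are the image of two discs of $\mathcal K$ under one element of $\mathfrak S$. They are therefore equal or tangent. The case $B=B_0$ gives the description of $\mathcal P_0$.

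(b) Disjointness is (2) with $X$ the interior of $Q$. It follows that the $W$-orbit of an interior point $o$ of $Q$ is uniformly separated. So any $z\in\mathbb D$ has a nearest orbit point, which we may move to $o$. If $z$ lay beyond a side of $Q$, the mirror image of $o$ in that side would be nearer. Hence $z\in Q$. ∎

Thus the feet are exactly the vertices of the tiles, and **the discs at the two ends of a side of a tile are tangent**.

## 3. Neighbours

A *chart* is an isometry $k:\mathbb D\to\mathbb H$ of either orientation. Its *picture* is the image under $k$ of $\mathcal P_0$ and of the tiling. The charts $k$ and $kw$, for $w\in W$, have the same picture. We ignore the null set of charts in whose picture $0$ or $\infty$ is a foot.

In a picture, a disc of diameter $p^{-2}$ has *weight* $p$. If its foot is $\alpha$, it is the set $\{\operatorname{Im}z\ge p^2|z-\alpha|^2\}$. For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{PSL}_2(\mathbb R)$ we have
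$$\operatorname{Im}gz=\frac{\operatorname{Im}z}{|cz+d|^2},\qquad gz-g\alpha=\frac{z-\alpha}{(cz+d)(c\alpha+d)}.\tag{3}$$
So $g$ multiplies the weight by $|c\alpha+d|$ and preserves $\lambda$-lengths. The reflection $z\mapsto-\bar z$ also preserves them. By Pythagoras, discs with disjoint interiors have $\lambda\ge1$, with equality exactly when they are tangent.

Suppose discs $A,X,B$ have feet $\alpha<\xi<\beta$ and weights $p,r,q$. Multiplying $\beta-\alpha=(\beta-\xi)+(\xi-\alpha)$ by $pqr$ gives
$$\lambda_{AB}\,r=\lambda_{XB}\,p+\lambda_{AX}\,q.\tag{4}$$
If $A$ and $B$ are tangent, then $r\ge p+q$. Hence:

> $(\ast)$ A disc whose foot lies between the feet of two tangent discs is smaller than both.

Call a disc, or its foot, *large* if its weight is at most $1$, and *small* otherwise. Large feet are at least $1$ apart. A tile *spans* the interval $(\alpha,\beta)$ if its vertices include $\alpha$, $\beta$ and some point between them.

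**Lemma 2.** *Two large feet $\alpha<\beta$ are consecutive large feet if and only if some tile spans $(\alpha,\beta)$ and all its vertices in $(\alpha,\beta)$ are small. This tile is unique.*

*Proof.* Suppose there is such a tile. Any other foot in $(\alpha,\beta)$ lies between two adjacent vertices of the tile, at least one of which is small. So it is small by $(\ast)$.

Conversely, let $\alpha,\beta$ be consecutive, and let $\gamma$ be the geodesic joining them. Suppose a side of a tile crosses $\gamma$. One end $\xi$ of that side lies in $(\alpha,\beta)$, and one of $\alpha,\beta$ lies between its two ends. Then $\xi$ is large by $(\ast)$, a contradiction.

So $\gamma$ lies in one tile, and $\alpha,\beta$ are vertices of it. If this tile does not span $(\alpha,\beta)$, then $\gamma$ is one of its sides, and its mirror image in $\gamma$ does span. The vertices in $(\alpha,\beta)$ are small by hypothesis. A spanning tile contains all points near the top of $\gamma$ and below $\gamma$, so it is unique. ∎

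## 4. A random picture

Writing $k=gk_0$ for a fixed chart $k_0$ identifies the charts with $\operatorname{Isom}(\mathbb H)$. Its Haar measure $m$ is invariant under left and right translation and under inversion. We normalize it on $\mathrm{PSL}_2(\mathbb R)$ by
$$dm=\frac{dx\,dy\,d\theta}{2y^2}=dx\,dc\,dd,$$
where $g\mathbf i=x+\mathbf iy$ and $(c,d)=\pm y^{-1/2}(\sin\theta,\cos\theta)$ with $0\le\theta<\pi$.

**Coordinates.** Consider the charts of one orientation in which the foot of $kB_i$ is to the left of the foot of $kB_j$. They are parametrized by the foot $\alpha\in\mathbb R$ of $kB_i$ and the weights $p,q>0$ of $kB_i,kB_j$, and
$$dm=\lambda_{ij}^{-1}\,d\alpha\,dp\,dq.\tag{5}$$
To see this, take $k_0$ among these charts, with feet $\alpha_0<\beta_0$ and weights $p_0,q_0$. By (3), $g$ preserves the order of the two feet exactly when $c\alpha_0+d$ and $c\beta_0+d$ have the same sign, which we may take to be positive. Then
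$$(p,q)=\big(p_0(c\alpha_0+d),\ q_0(c\beta_0+d)\big)$$
is a linear function of $(c,d)$ with determinant $\pm\lambda_{ij}$. For fixed $(c,d)$, changing $x$ translates the picture, so $d\alpha=dx$.

**Averages.** The group $W$ acts simply transitively on the tiles. So any measurable rule that selects one tile in almost every picture gives a fundamental domain for $W$ in the space of charts, namely
$$\{k:\ kQ\text{ is the selected tile}\}.$$
Select the tile containing $\mathbf i$. By inversion invariance, and counting both orientations, this domain has measure
$$V=2\cdot\frac\pi2\cdot\operatorname{area}(Q)=\pi^2(h-2).$$

For a $W$-invariant function $f$ of the chart, let $\mathbb Ef$ be $V^{-1}$ times its integral over a fundamental domain. The choice of domain does not matter. In particular, $\mathbb Ef(g\,\cdot)=\mathbb Ef$ for every $g\in\operatorname{Isom}(\mathbb H)$.

Let $L(k)\ge1$ be the length of the gap between large feet that contains $0$. For $t>0$, write $tk$ for the magnified chart $z\mapsto t\,k(z)$. The tile containing $\mathbf i$ has vertices on both sides of $0$, so $L(tk)<\infty$ for large $t$. Since the law of $L(tk)$ under $\mathbb E$ does not depend on $t$, we have $L<\infty$ almost everywhere.

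**Lemma 3.** *For every measurable $\varphi\ge0$,*
$$\mathbb E\,\frac{\varphi(L)}L=\frac2V\sum_{i,j}\frac1{\lambda_{ij}}\iint_{\Omega_{ij}}\varphi\Big(\frac{\lambda_{ij}}{pq}\Big)\,dp\,dq.\tag{6}$$
*In particular, the law of $L$ has no atoms. Moreover, $\mathbb E(1/L)=\rho$.*

*Proof.* Select the tile that spans the gap containing $0$. By the symmetry $z\mapsto-\bar z$, both orientations contribute equally. Take the one in which the feet of $kB_1,\dots,kB_h$ increase cyclically.

The left and right ends of the gap are the feet of $kB_i$ and $kB_j$, for exactly one pair $(i,j)$ in the sum. The vertices between them are the feet of $kB_l$ for $i<l<j$. By Lemma 2 and (4), this part of the fundamental domain is
$$(p,q)\in\Omega_{ij},\qquad -L<\alpha<0,\qquad\text{where } L=\frac{\lambda_{ij}}{pq}.$$
Use (5). Integration over $\alpha$ cancels the factor $1/L$ and gives (6).

To evaluate $\mathbb E(1/L)$ we select a different tile. Let $\xi$ be the left end of the gap containing $0$. Exactly one tile has $\xi$ as a vertex with the two adjacent vertices on opposite sides of $\xi$. Indeed, after $z\mapsto-1/(z-\xi)$, the tiles at $\xi$ arise from one of them by repeated reflection in vertical sides. They lie over consecutive intervals of equal length, and the condition says that the interval contains $0$.

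Let this tile be $kQ$. Fix the orientation and the index $i$ for which $\xi$ is the foot of $kB_i$. Use the coordinates (5) for the two discs $B_{i\pm1}$, and put $\lambda=\lambda_{i-1,i+1}$. By (4), $kB_i$ is large exactly when $p+q\le\lambda$. Given such $p,q$, the translation parameter $\alpha$ again runs over an interval of length $L$. The contribution to $\int dm/L$ is therefore $\lambda^{-1}\cdot\lambda^2/2=\lambda/2$. Summing over $i$ and both orientations gives $\mathbb E(1/L)=D/V=\rho$. ∎

## 5. Zooming in

**Lemma 4 (mixing).** *Let $f$ be a bounded measurable $W$-invariant function of the chart. For every probability measure $\nu\ll m$,*
$$\int f(tk)\,d\nu(k)\longrightarrow\mathbb Ef\qquad(t\to\infty).$$

*Proof.* Let $\psi$ be a weak-\* limit in $L^\infty(m)$ of $f(t\,\cdot)$ along a sequence $t\to\infty$. Then $\psi$ is $W$-invariant and $\mathbb E\psi=\mathbb Ef$. By weak-\* compactness, it suffices to show that $\psi$ is constant.

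For $g\in\mathrm{PSL}_2(\mathbb R)$ put $\delta_f(g)=\mathbb E|f(g\,\cdot)-f|$, and define $\delta_\psi$ likewise. Both are continuous in $g$, by continuity of translation in $L^1$. The value $\delta_\psi(g)$ is unchanged if $g$ is multiplied on either side by an element that fixes $\psi$. Let
$$u_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad v_c=\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$
Since $t\,(v_ck)=v_{c/t}(tk)$, we have
$$\mathbb E\,|f(t\,v_ck)-f(tk)|=\delta_f(v_{c/t})\longrightarrow0.$$
So every $v_c$ fixes $\psi$. For $a,b\neq0$,
$$\begin{pmatrix}a&b\\0&1/a\end{pmatrix}=v_{(1/a-1)/b}\;u_b\;v_{(a-1)/b},$$
so $\delta_\psi$ takes the value $\delta_\psi(u_b)$ at this matrix. Letting $b\to0$ shows that the diagonal matrices fix $\psi$. Conjugating by them gives $\delta_\psi(u_b)=\delta_\psi(u_{a^2b})$. Letting $a\to0$ shows that every $u_b$ fixes $\psi$.

The $u_b$ and $v_c$ generate $\mathrm{PSL}_2(\mathbb R)$. So $\psi$ is almost everywhere constant on the charts of each orientation. The two constants agree because $W$ contains reflections. ∎

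We now return to the original packing. Let $A_t\subset C_0$ be the set of feet of discs of Euclidean diameter at least $1/t$, where unbounded discs have infinite diameter. For $x\in C_0$ not a foot, let $\ell_t(x)$ be the length of the component of $C_0\setminus A_t$ containing $x$.

**Lemma 5.** *If $x$ is uniformly distributed in $I$, then $t\ell_t(x)$ converges in law to $L$ as $t\to\infty$.*

*Proof.* Fix $\sigma>0$ and $\eta>1$. Let $k$ be an orientation-preserving chart with $x=k^{-1}(0)\in I$, and put $\tau=|k'(x)|$.

Suppose $1<\tau<\eta$. On some ball $U$ about $x$,
$$|z-z'|\le|kz-kz'|\le\eta|z-z'|.$$
Let $t$ be so large that $U$ has radius greater than $(\sigma+1)/t$, and suppose $t\ell_t(x)\le\sigma$. Each of the two discs bounding the gap at $x$ contains its foot and a point at distance $1/t$ from it. Both points lie in $U$. So both discs are large in the picture of $tk$. There, their feet lie on opposite sides of $0$ and are at most $\eta\sigma$ apart. Thus, for all large $t$,
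$$t\ell_t(x)\le\sigma\quad\Longrightarrow\quad L(tk)\le\eta\sigma.\tag{7}$$
If instead $1/\eta<\tau<1$, the same argument applies to $k^{-1}$ near $0$. For all large $t$ it gives
$$L(tk)\le\sigma/\eta\quad\Longrightarrow\quad t\ell_t(x)\le\sigma.\tag{8}$$

Now choose $k$ at random. By sliding one chart along $C_0$ with Euclidean motions, we get charts $k_x$ with $k_x(x)=0$ and $|k_x'(x)|=1$. The maps $z\mapsto\tau\,v_c(z)$ form the stabilizer of $0$ in $\mathrm{PSL}_2(\mathbb R)$. So $k=\tau\,v_ck_x$ defines smooth coordinates $(x,\tau,c)$.

Choose these independently and uniformly, with $x\in I$, $c\in(0,1)$, and either $\tau\in(1,\eta)$ or $\tau\in(1/\eta,1)$. In both cases the law of $k$ is absolutely continuous. By dominated convergence, the probability that (7), respectively (8), fails tends to $0$.

Let $J$ be the distribution function of $L$. Lemma 4, applied to the indicators of $\{L\le\sigma/\eta\}$ and $\{L\le\eta\sigma\}$, gives
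$$J(\sigma/\eta)\le\liminf_{t\to\infty}\Pr(t\ell_t\le\sigma)\le\limsup_{t\to\infty}\Pr(t\ell_t\le\sigma)\le J(\eta\sigma).$$
By Lemma 3, $J$ is continuous. Let $\eta\to1$. ∎

## 6. Proof of the theorem

Put $t=T/2$. For large $T$, the set $A_t$ is exactly the set of feet of discs of curvature at most $T$.

**Gaps are not too short.** Two discs with feet in $A_t$ contain discs of diameter exactly $1/t$ with the same feet. The centres of these are at least $1/t$ apart, and lie on the line or circle parallel to $C_0$ at distance $1/(2t)$. For large $t$, arcs of this curve are at most twice as long as the corresponding arcs of $C_0$. Hence $t\ell_t\ge1/2$.

**Convergence.** For $0<\sigma\le\infty$, let $M_t(\sigma)$ be the number of gaps of $A_t$ that lie in $I$ and have length at most $\sigma/t$. Each bounded gap contributes $1$ to $\int dx/\ell_t(x)$. At most two gaps meet $I$ without lying in it. So
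$$\frac{M_t(\sigma)}{t|I|}=\frac1{|I|}\int_I\frac{\mathbf 1[t\ell_t(x)\le\sigma]}{t\ell_t(x)}\,dx+O(1/t).$$
The function $y\mapsto\mathbf 1[y\le\sigma]/y$ is bounded on $[1/2,\infty]$ and has at most one discontinuity. Since $L$ has no atoms, Lemma 5 gives
$$\frac{M_t(\sigma)}{t|I|}\longrightarrow\Phi(\sigma):=\mathbb E\,\frac{\mathbf 1[L\le\sigma]}{L}.$$
By Lemma 3, $\Phi$ is continuous and increases to $\Phi(\infty)=\rho$. In particular,
$$N_T=M_t(\infty)+O(1)\sim\rho t|I|.$$
Since $M_t$ is monotone in $\sigma$ and $\Phi$ is continuous,
$$F_{T,I}(s)=\frac{M_t\big(s\,t|I|/N_T\big)}{N_T}\longrightarrow\frac{\Phi(s/\rho)}{\rho}.$$
This is a continuous distribution function. By (6) and $V\rho=D$, it equals the right side of (1).

**Piecewise analyticity.** For all but finitely many $r>0$, the hyperbola $pq=r$ avoids the vertices of $\Omega_{ij}$ and is tangent to none of its sides. Near such an $r$, it crosses the boundary at finitely many points, which depend analytically on $r$.

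By Green's formula, the area of $\Omega_{ij}\cap\{pq\ge r\}$ is a finite sum of integrals of $q\,dp$ along segments and hyperbolic arcs. Their endpoints are these crossing points and the vertices. So the area is analytic in $r$, and $F$ is analytic off a finite set.

**The threshold.** Since $\lambda_{ij}\ge1$ and $pq\le1$, we have $F(s)=0$ for $s\le\rho$. For $j=i+h-1$ we have $\lambda_{ij}=1$, and $\Omega_{ij}$ contains all points of $(0,1]^2$ near $(1,1)$. So $F(s)>0$ for $s>\rho$.

**Invariance.** Formula (1) involves only $h$ and the numbers $\lambda_{ij}$. These do not depend on $I$ and are preserved by Möbius maps. ∎

### Examples

For an Apollonian packing, $h=3$ and every $\lambda_{ij}$ equals $1$. Then (1) is Hall's law,
$$F(s)=2\operatorname{area}\{(p,q)\in(0,1]^2:\ p+q>1,\ s\,pq\ge3/\pi^2\}.$$
For the octahedral packing, $h=4$ and $\lambda_{i,i+2}=\sqrt2$, so $\rho=2\sqrt2/\pi^2$. For the icosahedral packing, $h=5$ and $\lambda_{i,i+2}=(1+\sqrt5)/2$, so $\rho=5(1+\sqrt5)/(6\pi^2)$. These agree with the thresholds computed in [RZ].
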